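# How Large Can the HAWC–IceCube Correlation Be Outside the Galactic Plane?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A search for correlations between 139 PeV IceCube tracks and the HAWC skymap found none, and set no limit. We derive upper bounds on the correlation that unidentified point sources can produce. For any luminosity function and any photon-to-neutrino ratio, a population that follows the star formation rate places at most 4.6% of its neutrino flux in each e-fold of HAWC significance. Without evolution the figure is 6.7%. The resulting ceiling lies 10–15 times below the estimated sensitivity of the direct search, and about 80 times below it for abundant sources. For these populations, no analysis of the same events has more than a 20% chance of reaching $3\sigma$. A companion bound covers Galactic sources.

*Introduction.* Most of the astrophysical neutrino flux measured by IceCube has no identified source. Since neutrino production is usually accompanied by photon production, the missing sources might lie just below the detection threshold of a TeV gamma-ray survey. They would then appear collectively, as a correlation between the two skymaps.

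Kumar, Rott, Sandick and Tapia-Arellano [1] looked for this effect. They summed the test statistic (TS) of the 3HWC map [2] over 139 IceCube tracks with reconstructed energy above 1 PeV, $-30^\circ<\delta<0^\circ$ and $|b|>20^\circ$. The sum fell inside the 68% band of random directions. They did not quantify which populations remain allowed, and they suggested that event weights, angular errors and spectral information could improve the sensitivity significantly.

In this work we bound the correlation itself. We find that sources with a HAWC significance between $1\sigma$ and $5\sigma$ supply at most 7.4% of the neutrino flux for star formation evolution, and at most 11% for no evolution. The direct search allows 100%. Our bounds are analytic consequences of stated assumptions and published measurements, and we do not reanalyze the maps.

We first explain why such bounds exist and review earlier work. We then derive them, compare them with direct searches, and close with their limitations.

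*Motivation.* The photon flux accompanying a given neutrino flux is very uncertain. Photons can be absorbed in the source, and leptons can add emission that has no neutrino counterpart. It might therefore seem that a correlation of any size is possible.

Distance prevents this. A source contributes appreciably only if its significance is within a small factor of the detection threshold, since brighter sources are cataloged and fainter ones add little TS. The inverse square law and absorption on the extragalactic background light confine such sources, at any given luminosity, to a thin shell in redshift. Neutrinos arrive from all redshifts, so the shell holds only a small share of their flux. Changing the luminosity moves the shell, but cannot make that share large.

The most recent direct search is by the HAWC collaboration [3], which examined 380 IceCube alerts for flares and steady hot spots. The coincidence rate agreed with its 5% false-positive rate, and two alert regions contain Mrk 421 and Mrk 501. That search tests each alert separately, so it responds to individually significant counterparts. Sub-threshold transients were studied in Ref. [4], and the unresolved GeV sky in Ref. [5].

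On the theoretical side, we use the redshift weighting of Waxman and Bahcall [6]. Source counts have long been used to limit the density and brightness of neutrino sources [7–10]. The reach of TeV telescopes has been calculated for specified emission models [8, 11, 12]. Our contribution is a bound on the whole distribution of counterpart significance, maximized over joint neutrino and photon luminosity functions, together with its consequence for every correlation test. We know of no earlier bound of this kind.

*Methodology and Results.* We consider steady point sources with Poisson-distributed positions, and treat the HAWC noise as Gaussian. After background subtraction and rescaling, the gamma-ray data are

$$G=W+\sum_s \mu_s\psi_s , \tag{1}$$

where $W$ is white noise of unit variance and $\psi_s$ is the unit-norm template of source $s$. Thus $\mu_s$ is the significance of the source in the absence of fluctuations. We call a source unidentified if $\mu<\mu_*=5$. We treat this threshold as sharp and remove brighter sources from $G$.

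Let $df$ be the fraction of the astrophysical neutrino flux that comes from sources with significance in $d\mu$, and define

$$q_k=\int_{\mu<\mu_*}\mu^k\,df . \tag{2}$$

The moment $q_1$ sets the linear cross-correlation, and $q_2$ sets the excess TS per astrophysical neutrino. A source shifts the significance at the reconstructed direction of its neutrino by at most $\mu$. If the sample is expected to contain $S$ astrophysical events, the mean excess in the summed TS is therefore at most

$$\Delta=S\,q_2 . \tag{3}$$

We first find the sensitivity of the search in Ref. [1]. Its null distribution is fitted by a $\chi^2$ distribution with 143 degrees of freedom, and an excess $\Delta$ gives it variance $286+4\Delta$. The median 95% limit solves $\Delta=1.645\sqrt{286+4\Delta}$, so $\Delta\simeq34$. This neglects pointing errors and fluctuations in the source population, both of which weaken the direct limit.

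To estimate $S$, we use the measured muon neutrino intensity [13]. It has index $\Gamma=2.37$, and $E^2\Phi=1.44\times10^{-11}\ {\rm TeV\,cm^{-2}s^{-1}sr^{-1}}$ at 100 TeV. Above $E_0=1$ PeV the charged-current cross section is $\sigma\simeq7\times10^{-34}(E/E_0)^{0.44}\,{\rm cm^2}$ [14]. A muon of energy $E$ stays above $E_0$ over a column $\beta^{-1}\ln(E/E_0)$, with $\beta\simeq4\times10^{-6}\,{\rm cm^2/g}$. Giving the muon the full neutrino energy, and assuming full efficiency and unlimited overburden, we obtain

$$S\simeq AT\Omega\int_{E_0}^\infty dE\,\Phi\,\frac{N_A\sigma}{\beta}\ln\frac{E}{E_0}
=AT\Omega\,\frac{E_0\Phi(E_0)N_A\sigma(E_0)}{\beta\,(\Gamma-1.44)^2}\simeq4 . \tag{4}$$

Here $A=1\,{\rm km^2}$, $T=2.26\times10^8$ s and $\Omega=2.3$ sr. Most of the 139 events are thus atmospheric, and the direct search reaches only

$$q_2\simeq 8.4\,(4/S). \tag{5}$$

For example, it would not exclude a sky in which every astrophysical neutrino has a $2\sigma$ counterpart.

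We now derive our main bound. We take a flat cosmology with $\Omega_m=0.3$ and $R_H=c/H_0=4.28$ Gpc, and write $h(z)=H(z)/H_0$ and $\chi(z)=\int_0^z dz'/h$. We make two assumptions.

(i) The population is an arbitrary mixture of classes. The members of a class have the same neutrino luminosity, photon luminosity and photon spectrum, and their comoving density is proportional to $\rho(z)$, with $\rho(0)=1$. Neutrino spectra have index $\Gamma$. No relation between the two luminosities is imposed.

(ii) Along each line of sight and for each class, $\mu\,\chi^2e^{\kappa z}$ does not increase with $z$.

The constant $\kappa$ describes dimming beyond the inverse square law. In its survey of active galaxies with the same 1523 days of data, HAWC describes absorption above 0.5 TeV by a factor $e^{-z/z_h}$. It finds $z_h=0.096$, $0.106$ and $0.113$ for photon indices $\alpha=2$, $2.5$ and $3$ [15]. Redshift contributes a further factor $(1+z)^{-\alpha}$, and $1/z_h+\alpha/(1+z)$ exceeds 10 in all three cases for $z<1.5$. We adopt $\kappa=10$ at all $z$, which extrapolates this law beyond the survey range $z\le0.3$. A smaller $\kappa$ would raise the bound below by at most a factor $10/\kappa$.

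Under (i) and (ii), we claim that for every $\mu$

$$\boxed{\ \frac{df}{d\ln\mu}\le w\equiv\max_z\frac{\rho(z)\,(1+z)^{-\Gamma}}{\xi\,\big[\,2/\chi(z)+\kappa\,h(z)\big]}\ },\qquad
\xi=\int_0^\infty\frac{\rho\,(1+z)^{-\Gamma}}{h}\,dz . \tag{6}$$

If the classes evolve differently, $w$ is the largest of their values.

To prove this, consider one class. The neutrino flux of a member is proportional to $(1+z)^{-\Gamma}/\chi^2$, and the number of members in a shell is proportional to $\rho\chi^2dz/h$. The normalized flux distribution of the class is therefore

$$\frac{df_c}{dz}=\frac{\rho\,(1+z)^{-\Gamma}}{\xi\,h}. \tag{7}$$

By (ii), $\mu$ decreases strictly with $z$, at a rate

$$-\frac{d\ln\mu}{dz}\ge\frac{2}{h\chi}+\kappa . \tag{8}$$

Dividing Eq. (7) by Eq. (8) gives $df_c/d\ln\mu\le w$. Both luminosities have dropped out, as has the HAWC exposure. The full distribution is an average of the $f_c$ over classes and directions, with non-negative weights, so it obeys the same inequality. This proves Eq. (6).

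Integrating, we find

$$f(\mu_1<\mu<\mu_2)\le w\ln\frac{\mu_2}{\mu_1},\qquad q_1\le w\mu_*,\qquad q_2\le\tfrac12w\mu_*^2 . \tag{9}$$

We evaluate $w$ for two benchmarks, rounding upward.

- For no evolution, $\xi=0.454$. The maximum is near $z=0.2$, where $\chi=0.191$ and $h=1.104$, and $w=0.067$.
- For the star formation rate, $\rho\propto(1+z)^{2.7}/\{1+[(1+z)/2.9]^{5.6}\}$ [16] and $\xi=1.41$. The maximum is near $z=0.55$, where $\chi=0.479$ and $h=1.348$, and $w=0.046$.

At small $z$ the ratio in Eq. (6) is below $z/2\xi$. A local overdensity therefore leaves both bounds intact if it is smaller than $0.06/z$, which is a factor of 6 at $z=0.01$.

Under (i) and (ii), the constant $w$ is the best possible. A standard candle that saturates (ii) attains it at any chosen $\mu$, provided that the candle has this significance at the maximizing redshift. The bound on $q_2$ is also nearly attained. For no evolution, the ratio in Eq. (6) stays within 4% of its maximum over $0.15<z<0.27$, a range spanning 2.3 e-folds in $\mu$. A candle with $\mu=\mu_*$ at $z=0.15$ thus comes within 5% of the bound.

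We can also leave the evolution unspecified. Suppose only that each class obeys $-3\le d\ln\rho/dx\le5$, where $x=\ln(1+z)$. Since $0.45\le d\ln h/dx\le1.5$, the density $P(x)=df_c/dx\propto\rho\,e^{(1-\Gamma)x}/h$ has a logarithmic slope between $-5.87$ and $3.18$. Bounding $P$ from below on each side of $x$ and integrating gives

$$1\ge P(x)\left[\frac{1-e^{-3.18x}}{3.18}+\frac1{5.87}\right]. \tag{10}$$

Equation (8) gives $df_c/d\ln\mu\le P(x)/\{(1+z)[2/(h\chi)+\kappa]\}$. With Eq. (10), this is largest near $z=0.22$, and we obtain $w\le0.14$. This case includes luminosity-dependent evolution.

Galactic and other nearby populations need not extend to cosmological distances, so we bound them using source counts. Consider a class in Euclidean space with neutrino flux $\phi=\ell/r^2$. Assume that neither its density $n(r)$ nor $r^2\mu$ increases along the line of sight. Let $r$ be the distance at which the significance equals $\mu<\mu_*$. A shell contributes intensity $n\ell\,dr$, and $|d\ln\mu/dr|\ge2/r$. Moreover, every member closer than $r\sqrt{\mu/\mu_*}$ is above threshold, and the density there is at least $n(r)$. Hence

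$$\frac{d\Phi_c}{d\ln\mu}\le\frac{n\ell r}{2},\qquad n r^3\le3N_{\gamma,c}\left(\frac{\mu_*}{\mu}\right)^{3/2}, \tag{11}$$

where $N_{\gamma,c}$ is the expected number of cataloged members per steradian. Let $N_\gamma=\sum_cN_{\gamma,c}$. In each of three cases below, Eq. (11) leads to

$$\frac{df}{d\ln\mu}\le\frac{3C}{2}\sqrt{\frac{\mu_*}{\mu}},\qquad\text{and so}\qquad q_2\le C\mu_*^2 . \tag{12}$$

The 3HWC catalog lists no source in the 2.0 sr of the search region that it covers [2], so $N_\gamma<1.5\ {\rm sr^{-1}}$ at 95% confidence. Each expression for $C$ is concave in $N_\gamma$. For the uniform neutrino acceptance of Eq. (4), we may therefore use this regional average.

(a) Suppose that the sources are transparent to photons. Their photon flux is then at least the pionic one, so $\phi\le\phi_t\,\mu/\mu_*$, where $\phi_t$ is the neutrino flux of a purely pionic source at threshold. Writing $n\ell r=nr^3\phi$ and summing over classes gives

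$$C=N_\gamma\,\phi_t/\Phi . \tag{13}$$

For $pp$ production, $E^2dN/dE$ in photons is twice that in one neutrino flavor at half the energy. If the power law extends down to 3.5 TeV, the full neutrino intensity corresponds to $1.0\times10^{-10}\ {\rm TeV\,cm^{-2}s^{-1}sr^{-1}}$ in 7 TeV photons. Taking a representative southern threshold of $2\times10^{-12}\ {\rm TeV\,cm^{-2}s^{-1}}$ gives $C=0.03$, with $C$ proportional to this threshold.

(b) Suppose instead that the opacity is arbitrary, and restrict $f$ to sources below a neutrino flux $\phi_*$. Then $r>\sqrt{\ell/\phi_*}$, so the number of members per steradian above $\phi_*$ obeys $n\ell^{3/2}\le3N_{\nu,c}\,\phi_*^{3/2}$. We write $n\ell r=(n\ell^{3/2})^{2/3}(nr^3)^{1/3}$ and sum over classes with Hölder's inequality:

$$C=N_\nu^{2/3}N_\gamma^{1/3}\,\phi_*/\Phi . \tag{14}$$

A homogeneous, unabsorbed standard candle gives equality. IceCube found no northern source at a discovery potential $E^2\phi_*\simeq2\times10^{-12}\ {\rm TeV\,cm^{-2}s^{-1}}$ [17], which we apply at 100 TeV. For an isotropic population, the 4.1 sr of northern sky outside the plane give $N_\nu<0.73\ {\rm sr^{-1}}$ at 95% confidence. Then $C=0.13$, at a combined confidence of at least 90%.

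(c) The catalog also tightens Eq. (6) for abundant cosmological sources. Let the classes share an evolution with $1\le\rho\le(1+z)^\Gamma(1+\kappa z/2)$ over the redshifts visible to HAWC, as both benchmarks do. Since $h\chi\ge z$, Eqs. (7) and (8) imply Eq. (11), with $n$ the local density and $r=R_H\chi$. The total intensity is $\xi R_H\sum n\ell$, so the same Hölder step gives

$$C=\frac{(3N_\gamma/n_{\rm eff})^{1/3}}{3\,\xi R_H},\qquad n_{\rm eff}=\frac{(\sum n\ell)^3}{(\sum n\ell^{3/2})^2}. \tag{15}$$

For star formation evolution and $n_{\rm eff}\ge10^{-5}\,{\rm Mpc^{-3}}$, a density typical of starburst galaxies [8], $C\lesssim0.0042$.

Table I collects these results.

| Population | Bound on $q_2$ | Bound on $f(1<\mu<5)$ | Gain over Eq. (5) |
|---|---|---|---|
| Direct search [1] | 8.4 | none | 1 |
| Star formation rate | 0.58 | 7.4% | 15 |
| No evolution | 0.84 | 11% | 10 |
| Any evolution with slope in $[-3,5]$ | 1.8 | 23% | 5 |
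| Galactic or nearby, transparent (a) | 0.75 | 11% | 11 |
| Nearby, any opacity, $\phi<\phi_*$ (b) | 3.2 | 48% | 2.6 |
| Star formation rate, $n_{\rm eff}\ge10^{-5}\,{\rm Mpc^{-3}}$ (c) | 0.11 | 1.6% | 80 |

TABLE I. Upper bounds for unidentified sources. The first row is a median sensitivity. Only that row and the last column depend on the estimate $S\simeq4$, and both scale as $1/S$.

For both benchmarks $\Delta\le3.4$, which shifts the summed TS by at most $0.2\sigma$. The shift grows as the square root of the neutrino exposure, so an expected $3\sigma$ excess would need more than 200 times as many events.

We next show that a better statistic cannot close this gap. Call an unidentified source a parent if it produced at least one event in the sample, and let $X=\sum\mu_s\psi_s$, summed over parents. By the marking theorem for Poisson processes [18], the other unidentified sources are independent of both $X$ and the neutrino list. The null hypothesis replaces $X$ by its ensemble mean, which removes the correlation and preserves the mean intensity. Consider any test whose false-alarm probability under this null is at the one-sided $3\sigma$ level for each neutrino list. It may use any weights, angular errors or nonlinear function of the data.

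Fix the list and $X$. The two hypotheses then differ by a shift of length $y=\|X-\langle X\rangle\|$ in white noise. The other sources add independent noise, which cannot increase the best attainable power. By the Neyman–Pearson lemma, the detection probability is at most $\mathcal N(y-3)$, where $\mathcal N$ is the standard normal distribution function.

If $\lambda$ is the expected number of events from a source and $dN$ is the mean source count, Campbell's theorem [18] gives

$$\langle y^2\rangle=\int\mu^2\,(1-e^{-\lambda})\,dN\le\int\mu^2\lambda\,dN=\Delta . \tag{16}$$

For all $y\ge0$ we have $\mathcal N(y-3)\le0.002+0.057y^2$, with the two sides closest near $y=0$ and $y=3.3$. Averaging yields

$$P(3\sigma\ \text{evidence})\le0.002+0.057\,Sq_2 . \tag{17}$$

For $S=4$ this is 14% for star formation evolution, 20% for no evolution and 3% for the abundant population. These values hold even for an analyst who is told which events are astrophysical and where their sources lie. A deeper map or a different spectral weighting changes the $\mu_s$ and may resolve new sources. As long as (ii) holds, the sources left unresolved obey Eqs. (6) and (17) with the same $w$.

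Finally, we apply the ceiling to larger samples. Consider well-separated events from distinct sources, with astrophysical probabilities $p_i$. For Gaussian angular errors $\sigma_i$ and a Gaussian HAWC beam of width $\sigma_\gamma$, averaging a unit template over the source position reduces its squared norm to $\eta_i=\sigma_\gamma^2/(\sigma_\gamma^2+\sigma_i^2)$. The mean photon signal around event $i$ then has norm at most $p_i\sqrt{\eta_i}\,w\mu_*$. By the Cauchy–Schwarz inequality, every statistic linear in $G$, including any stacking or cross-power estimator, has an expected significance

$$Z\le w\mu_*\Big(\sum_i p_i^2\eta_i\Big)^{1/2}. \tag{18}$$

Reaching $Z=3$ requires $\sum p_i^2\eta_i\ge80$ without evolution, and at least 170 for star formation evolution.

As an illustration, about two thirds of the 380 alerts of Ref. [3] should lie outside the plane. Their median radius of $1.44^\circ$ suggests $\sigma_i\simeq0.7^\circ$. With $p_i\simeq1/2$ and $\sigma_\gamma\simeq0.4^\circ$, the sum is about 16, giving $Z\lesssim1.3$ and $Z\lesssim0.9$ for the two benchmarks. On this estimate the ceiling also lies below the 95% sensitivity of an optimally weighted stacking of the present alert sample.

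*Conclusion.* We have turned the null result of Ref. [1] into a quantitative statement about unidentified sources outside the Galactic plane. For the two standard evolutions, their mean excess TS per astrophysical neutrino is below 0.58 and 0.84, whatever their luminosity function or photon yield. This is an order of magnitude below the sensitivity of the direct search, and the differential bound is optimal under our assumptions. Event weights and angular errors cannot make a detection with the 139 events likely.

These bounds are conditional on their assumptions, and they are not a new measurement. The cosmological bound relies on the absorption law and does not apply to a population concentrated in a narrow range of redshift. The count bounds require a density that does not rise with distance, and they use approximate thresholds. Our estimate of $S$ omits the detector's energy resolution, which would rescale the quoted gains and detection probabilities but not the bounds on $f$ and $q_k$. We have not treated transients, or correlations between distinct sources that trace the same large-scale structure.

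Since $w$ does not depend on the gamma-ray exposure, a deeper TeV survey does not raise the ceiling on the unresolved correlation, although it can resolve individual counterparts. A collective detection requires a larger and purer neutrino sample with better pointing, or a lower photon energy threshold.
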